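# Fractional cycle transversals control the spectrum of a periodic graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badanin, Korotyaev and Saburova bounded the measure of the spectrum of a periodic graph by four times the total weight of its bridges. The best later form of this bound uses the smallest edge set that meets every cycle of non-zero index. We replace this quantity by its linear programming relaxation, with an absolute constant. The new estimate is never worse than the old one, can be better by an unbounded factor, and is optimal on every periodic graph up to the factor π+2. For simple quotient graphs we prove a second estimate, which gains the square root of the degree. Both estimates hold in every dimension and for all periodic electric and magnetic potentials.

## 1. Setting and known results

Let $G=(V,\mathcal E)$ be the finite quotient of a $\mathbb Z^d$-periodic graph. Loops and multiple edges are allowed. An oriented edge $e\in\mathcal A$ has an origin $e_-$, an end $e_+$, an inverse $\bar e$, and an index $\tau(e)=-\tau(\bar e)\in\mathbb Z^d$. Edges of non-zero index are *bridges*. A cycle of $G$, possibly of length 1 or 2, is *essential* if the sum of its indices is non-zero.

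Attach to each vertex $x$ a finite-dimensional Hilbert space $\mathcal H_x$ and a Hermitian operator $Q_x$ on it. Attach to each $e\in\mathcal A$ a map $A_e:\mathcal H_{e_+}\to\mathcal H_{e_-}$, with $A_{\bar e}=A_e^*$. We study the periodic operator $H$ whose Floquet matrices on $\mathcal H=\bigoplus_x\mathcal H_x$ are
$$
(H(\theta)\psi)(x)=Q_x\psi(x)+\sum_{e_-=x}e^{i\tau(e)\cdot\theta}A_e\psi(e_+),\qquad \theta\in\mathbb T^d. \tag{1}
$$
The *weight* of an edge is the trace norm $a_e=\|A_e\|_1$. We call $H$ *scalar* if every $\mathcal H_x$ is $\mathbb C$. The adjacency operator $A$ has $A_e=1$ and $Q=0$. The Laplacian $\Delta$ of [1] has $A_e=(\varkappa_{e_-}\varkappa_{e_+})^{-1/2}$ and $Q=0$, where $\varkappa$ is the degree.

The ordered eigenvalues $\lambda_j(\theta)$ of $H(\theta)$ sweep out bands $[\lambda_j^-,\lambda_j^+]$ whose union is $\sigma(H)$. Hence the Lebesgue measure of the spectrum is at most the *total bandwidth*:
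$$
|\sigma(H)|\le \mathfrak S(H):=\sum_j(\lambda_j^+-\lambda_j^-).
$$

The main estimate of Badanin, Korotyaev and Saburova [1, Theorem 1.3] is $\mathfrak S(\Delta)\le4\sum a_e$, summed over unoriented bridges, for $d=2$. Korotyaev and Saburova proved the analogue for Schrödinger operators in all dimensions [2], and then optimized over the choice of bridges [3]. Put
$$
\mathcal I(a)=\min\Big\{\sum_{e\in F}a_e:\ F\subset\mathcal E\text{ meets every essential cycle}\Big\}.
$$
A set $F$ meets every essential cycle exactly when $\tau$ is cohomologous to a form supported in $F$. So $\mathcal I:=\mathcal I(1)$ is the invariant of [3], where $\mathfrak S\le4\mathcal I$ is proved for unit weights. Magnetic potentials are treated in [4]. For matrix Jacobi operators, where $G$ is a cycle, Kutsenko [5] proved the bound $4\min_e\|A_e\|_1$. All these results are instances of
$$
\mathfrak S(H)\le4\,\mathcal I(a). \tag{2}
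$$
To my knowledge, (2) is the best general geometric upper bound available. It is the upper bound used in the two-sided estimates of [6]. The recent papers [7, 8] address a different question, the large-coupling limit for a given potential.

## 2. New results

Call $\ell:\mathcal E\to[0,\infty)$ *admissible* if $\sum_{e\in C}\ell_e\ge1$ for every essential cycle $C$. Define
$$
\mathcal I^*(a)=\min_{\ell\text{ admissible}}\sum_{e\in\mathcal E}a_e\ell_e\ \le\ \mathcal I(a),
\qquad
\varphi(\ell)=\begin{cases}\dfrac{4\pi\ell}{1-2\ell},&\ell<\dfrac1{\pi+2},\\[8pt]4,&\text{otherwise.}\end{cases}
$$
We write $\mathcal I^*=\mathcal I^*(1)$. Note that $\varphi(\ell)\le4(\pi+2)\ell$.

**Theorem 1.** *For every operator (1) and every admissible $\ell$,*
$$
|\sigma(H)|\le\mathfrak S(H)\le\sum_{e\in\mathcal E}a_e\,\varphi(\ell_e).
$$
*In particular, $\mathfrak S(H)\le4(\pi+2)\,\mathcal I^*(a)$.*

Taking $\ell$ with values in $\{0,1\}$ recovers (2), with the same constant. If every essential cycle has at least $\gamma\ge3$ edges, then $\ell\equiv1/\gamma$ gives
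$$
\mathfrak S(H)\le\frac{4\pi}{\gamma-2}\sum_{e\in\mathcal E}a_e .
$$

The bound (2) is sharp for special graphs. Theorem 1 has the right order on every graph.

**Theorem 2.** *Fix any periodic graph.*

(i) *For every $c:\mathcal E\to[0,\infty)$,*
$$
4\,\mathcal I^*(c)\le\sup|\sigma(H)|\le\sup\mathfrak S(H)\le4(\pi+2)\,\mathcal I^*(c).
$$
*The suprema are over all operators (1), with spaces $\mathcal H_x$ of any finite dimension, such that $a_e\le c_e$ for all $e$.*

(ii) *Suppose that a linear estimate $|\sigma(H)|\le\sum_eb_ea_e$ holds for all scalar $H$ with $Q=0$. Then $b/4$ is admissible. Hence Theorem 1 implies this estimate up to the factor $\pi+2$.*

For scalar operators one can go further with an estimate that is not linear in the weights.

**Theorem 3.** *Let $H$ be scalar and let $G$ be simple, of girth at least $g\ge3$. Then*
$$
\mathfrak S(H)\le\frac{64}{\lfloor (g-1)/2\rfloor}\sum_{x\in V}\Big(\sum_{e_-=x}a_e^2\Big)^{1/2}.
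$$

For a $D$-regular quotient with $\nu$ vertices and unit weights, this is $O(\nu\sqrt D/g)$, whereas $\mathcal I$ can be of order $\nu D$.

The last theorem shows that both gains over (2) are unbounded and give the true order of growth. Here $Q$ ranges over real periodic potentials, and $\asymp$ hides absolute constants.

**Theorem 4.**

(i) *There are connected 4-regular $\mathbb Z^2$-periodic graphs with $\nu=|V|\to\infty$ such that $\mathcal I\ge\nu/5$, while*
$$
\sup_Q|\sigma(A+Q)|\asymp\sup_Q\mathfrak S(A+Q)\asymp\mathcal I^*\asymp\frac{\nu}{\log\nu}.
$$

(ii) *There is a sequence of connected $\mathbb Z^2$-periodic graphs along which, for the Laplacian $\Delta$ of [1], the bound (2) tends to $\infty$ and the bound of Theorem 1 tends to $0$.*

(iii) *For the maximal abelian cover of the complete graph on $\nu$ vertices, $\mathcal I=\binom{\nu-1}2$, while $\sup_Q\mathfrak S(A+Q)\asymp\nu^{3/2}$ as $\nu\to\infty$.*

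**Methods.** The proof of Theorem 1 uses Smilansky's bond scattering matrix [9, 10], the classical Chebyshev–Markov–Stieltjes construction of one-sided polynomial approximations, and spectral averaging. Chebyshev–Markov–Stieltjes estimates have been used before on locally tree-like graphs; see [11]. Here we give the bonds the lengths $\ell_e$ and choose a separate majorant for each bond. Its error can then be integrated over all energies exactly, and the result does not depend on $Q$. Theorem 3 uses a commutator estimate of Combes–Thomas type.

Throughout, $\mathcal N_\theta(E)=\#\{j:\lambda_j(\theta)>E\}$, and $\Theta\subset\mathbb T^d$ is a finite set containing $0$ and a maximum and a minimum point of each $\lambda_j$. Since the eigenvalues are ordered,
$$
\max_{\theta\in\Theta}\mathcal N_\theta(E)=\#\{j:\lambda_j^+>E\},\qquad
\min_{\theta\in\Theta}\mathcal N_\theta(E)=\#\{j:\lambda_j^->E\}. \tag{3}
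$$
We also use the following fact, obtained by closing the contour. If $f$ is rational, has no poles in $\operatorname{Im}z\ge0$, and $f(z)=b/z+O(z^{-2})$ at infinity, then
$$
\lim_{T\to\infty}\int_{-T}^Tf(E)\,dE=-i\pi b. \tag{4}
$$

## 3. Proof of Theorem 1

### 3.1. Reduction to integer lengths

A closed walk decomposes into cycles and back-and-forth steps. Hence $\ell$ is admissible if and only if every closed walk of non-zero index has $\ell$-length at least 1.

Absorb the loops of index zero into $Q$. Using a singular value decomposition of $A_e$, replace each edge by parallel edges of the same index and length that carry rank-one maps. This changes neither $H$, nor admissibility, nor $\sum a_e\varphi(\ell_e)$. So we may assume
$$
A_e=a_e\,u_eu_{\bar e}^*,\qquad u_e\in\mathcal H_{e_-},\quad\|u_e\|=1. \tag{5}
$$

**Proposition 5.** *Assume (5), and assume that $G$ has no loops. Let $N$ and $n_e=n_{\bar e}$ be integers with $1\le n_e<N/2$. Suppose that every closed walk of non-zero index has $n$-length at least $N$. Then*
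$$
\sum_j\lambda_j^+\le\operatorname{Tr}Q+2\pi\sum_{e\in\mathcal E}\frac{a_en_e}{N-2n_e}.
$$

We first deduce Theorem 1. Let $F=\{e:\ell_e\ge1/(\pi+2)\}$. This set contains all remaining loops. As in [1, 5], we remove its edges using
$$
e^{i\alpha}u_eu_{\bar e}^*+e^{-i\alpha}u_{\bar e}u_e^*\le u_eu_e^*+u_{\bar e}u_{\bar e}^*\qquad(\alpha\in\mathbb R).
$$
This gives $H(\theta)\le H'(\theta)$, where $H'$ is an operator of the form (1) on $G-F$ whose potential has trace $\operatorname{Tr}Q+2\sum_Fa_e$.

Apply Proposition 5 to $H'$ with $n_e=\lfloor N\ell_e\rfloor+1$, and let $N\to\infty$. We obtain
$$
\sum_j\lambda_j^+\le\operatorname{Tr}Q+\frac12\sum_{e\in\mathcal E}a_e\varphi(\ell_e).
$$
Adding the same inequality for $-H$ proves Theorem 1. The rest of this section proves Proposition 5.

### 3.2. The scattering matrix

Define $K:\mathcal H\to\mathbb C^{\mathcal A}$ and $S_\theta:\mathbb C^{\mathcal A}\to\mathbb C^{\mathcal A}$ by
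$$
(K\psi)(e)=\sqrt{a_e}\,u_e^*\psi,\qquad(S_\theta f)(e)=e^{i\tau(e)\cdot\theta}f(\bar e).
$$
Then $S_\theta^*=S_\theta$, $S_\theta^2=I$ and $H(\theta)=Q+K^*S_\theta K$. For $\operatorname{Im}z>0$ put
$$
X(z)=z-Q+iK^*K,\qquad\Sigma(z)=I-2iKX(z)^{-1}K^*,\qquad U_\theta(z)=iS_\theta\Sigma(z).
$$
Multiplying out gives
$$
\Sigma^*\Sigma=I-4(\operatorname{Im}z)\,K(X^{-1})^*X^{-1}K^*.
$$
Thus $U_\theta$ is rational and contractive in the upper half-plane. It therefore has no real poles and is contractive on the real axis as well.

The matrix $X$ is block diagonal with respect to the vertices. Consequently
$$
(U_\theta)_{ef}=e^{i\tau(e)\cdot\theta}(U_0)_{ef},\qquad (U_0)_{ef}=0\ \text{ unless }e_+=f_-. \tag{6}
$$

Since $(I-iS_\theta)(S_\theta+i)=2S_\theta$, we have
$$
I-U_\theta=(I-iS_\theta)\big(I-(S_\theta+i)KX^{-1}K^*\big).
$$
The identity $\det(I-BC)=\det(I-CB)$ now yields
$$
\det(I-U_\theta(z))=2^{|\mathcal E|}\,\frac{\det(z-H(\theta))}{\det X(z)}. \tag{7}
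$$
So for $\operatorname{Im}z>0$ the eigenvalues of $I-U_\theta(z)$ lie in the open right half-plane. With principal logarithms, put $\Lambda_\theta(z)=\operatorname{Tr}\log(I-U_\theta(z))$. Then
$$
\Lambda_\theta(z)-\Lambda_0(z)=\sum_j\big[\log(z-\lambda_j(\theta))-\log(z-\lambda_j(0))\big].
$$
Indeed, both sides are continuous, have the same exponential by (7), and tend to $0$ as $z\to i\infty$.

Let $E$ be real, with $\det X(E)\ne0$ and $E\notin\sigma(H(\theta))$ for all $\theta\in\Theta$. This excludes finitely many points. Letting $z\to E$ gives
$$
\mathcal N_\theta(E)-\mathcal N_0(E)=\frac1\pi\operatorname{Im}\big(\Lambda_\theta(E)-\Lambda_0(E)\big),\qquad\theta\in\Theta. \tag{8}
$$

### 3.3. A probability measure for each oriented edge

For $|\zeta|<1$ and real $E$, let $D_\zeta=\operatorname{diag}(\zeta^{n_e})$ and $W=D_\zeta U_\theta(E)$. Since $\|W\|<1$,
$$
2\operatorname{Re}(I-W)^{-1}-I=(I-W)^{-1}(I-WW^*)(I-W^*)^{-1}\ge0 .
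$$
Also $W=0$ at $\zeta=0$. By the Herglotz representation theorem, there are probability measures $\mu_{e,\theta,E}$ on $\mathbb R/2\pi\mathbb Z$ with
$$
\big[(I-D_\zeta U_\theta(E))^{-1}\big]_{ee}=\int\frac{d\mu_{e,\theta,E}(t)}{1-\zeta e^{it}}. \tag{9}
$$

Expand both sides in $\zeta$. For $k\ge1$, the moment $\int e^{ikt}d\mu_{e,\theta,E}$ is the sum of the products
$$
(U_\theta)_{e_1e_2}(U_\theta)_{e_2e_3}\cdots(U_\theta)_{e_re_1},\qquad e_1=e,\quad n_{e_1}+\dots+n_{e_r}=k.
$$
By (6), only closed walks contribute. If $k<N$, each of them has index zero, so its product does not depend on $\theta$. Therefore
$$
\int p\,d\mu_{e,\theta,E}=\int p\,d\mu_{e,0,E}\quad\text{for every trigonometric polynomial }p\text{ of degree}<N. \tag{10}
$$

Next,
$$
\zeta\partial_\zeta\operatorname{Tr}\log(I-W)=-\sum_{e\in\mathcal A}n_e\big([(I-W)^{-1}]_{ee}-1\big).
$$
Inserting (9) and integrating from $\zeta=0$, we get
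$$
\operatorname{Tr}\log(I-W)=\sum_{e\in\mathcal A}n_e\int\log(1-\zeta e^{it})\,d\mu_{e,\theta,E}(t).
$$
Let $s$ be the odd $2\pi$-periodic function with $s(t)=(t-\pi)/(2\pi)$ on $(0,2\pi)$ and $s(0)=0$. As $\zeta\uparrow1$, the function $\arg(1-\zeta e^{it})$ converges boundedly to $\pi s(t)$ at every $t$. Thus (8) becomes
$$
\mathcal N_\theta(E)-\mathcal N_0(E)=\sum_{e\in\mathcal A}n_e\Big(\int s\,d\mu_{e,\theta,E}-\int s\,d\mu_{e,0,E}\Big). \tag{11}
$$

### 3.4. Averaging over the energy

**Lemma 6.** *For every $e\in\mathcal A$ and every Borel function $h\ge0$ on the circle,*
$$
\int_{\mathbb R}dE\int h(t)\cos^2(n_et)\,d\mu_{e,0,E}(t)=a_e\int_0^{2\pi}h(t)\,dt .
$$

*Proof.* Write $n=n_e$, $S=S_0$ and $\omega=\zeta^n$. For $k\ge0$ let $m_k(z)$ be the coefficient of $\zeta^k$ in $[(I-D_\zeta U_0(z))^{-1}]_{ee}$. It is a polynomial in the entries of $U_0(z)$, so it is rational and has no poles in $\operatorname{Im}z\ge0$. For real $E$ put $m_{-k}(E)=\overline{m_k(E)}$. The numbers $m_k(E)$ are the moments of $\mu_{e,0,E}$. In particular, this measure is weakly continuous in $E$.

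At infinity, $U_0(z)=iS+2SKK^*/z+O(z^{-2})$. The span of $\delta_e,\delta_{\bar e}$ reduces $S$ and $D_\zeta$. On this span,
$$
(I-iD_\zeta S)^{-1}=\frac{I+i\omega S}{1+\omega^2}.
$$
The compression of $KK^*$ to this span is $a_eI$, because $e$ is not a loop and so $u_e\perp u_{\bar e}$. Since $[S(I+i\omega S)^2]_{ee}=2i\omega$, we find
$$
\sum_{k\ge0}m_k(z)\zeta^k=\frac1{1+\omega^2}+\frac{4ia_e}{z}\,\frac{\omega^2}{(1+\omega^2)^2}+O(z^{-2}),
$$
locally uniformly in $\zeta$. By (4), for $k=2nj$ with $j\in\mathbb Z$,
$$
m_k(\infty)=(-1)^j,\qquad\lim_{T\to\infty}\int_{-T}^T\big(m_k(E)-m_k(\infty)\big)\,dE=4\pi a_e(-1)^{j-1}|j|.
$$
For $k\notin2n\mathbb Z$, both quantities vanish.

The $k$-th moment of $\cos^2(nt)\,d\mu_{e,0,E}$ is $\frac14(m_{k-2n}+2m_k+m_{k+2n})$. In this combination the values at infinity cancel. Moreover, $|j-1|-2|j|+|j+1|$ equals 2 for $j=0$ and vanishes otherwise. So the integral of this moment over $[-T,T]$ tends to $2\pi a_e$ if $k=0$, and to $0$ otherwise.

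The case $k=0$ shows that the positive measure $\int_{\mathbb R}\cos^2(nt)\,\mu_{e,0,E}\,dE$ is finite. Hence all these integrals converge absolutely. This measure has the same moments as $a_e\,dt$, so the two measures are equal. ∎

### 3.5. A majorant of the sawtooth

**Lemma 7.** *Let $1\le n<N/2$. There are a real trigonometric polynomial $p$ of degree less than $N$ and a Borel function $h\ge0$ such that*
$$
p(t)-s(t)=h(t)\cos^2(nt)\quad\text{for all }t,\qquad\int_0^{2\pi}h\,dt=\frac{\pi}{N-2n}.
$$

*Proof.* Put $L=N-2n$ and
$$
\Phi(t)=\Big|\frac1L\sum_{k=0}^{L-1}e^{ikt}\Big|^2,\qquad q(t)=\Phi(t)\cos^2(nt).
$$
Then $q$ has degree $N-1$ and $q(0)=1$. Counting multiplicity, it has $2(L-1)+4n=2N-2$ zeros in $(0,2\pi)$. They all have even order and are symmetric under $t\mapsto2\pi-t$.

Real trigonometric polynomials of degree less than $N$ form a space of dimension $2N-1$, and a non-zero one has at most $2N-2$ zeros per period. So there is a unique such $p$ with $p(0)=\frac12$ for which $p-s$ vanishes at each zero of $q$ to at least the same order.

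On $[0,2\pi]$ consider $v(t)=p(t)-(t-\pi)/(2\pi)$. It satisfies $v(0)=1$ and $v(2\pi)=0$, and it has the $2N-2$ prescribed interior zeros. Its derivative is a trigonometric polynomial of degree less than $N$ with non-zero mean. By Rolle's theorem, $v$ has no further interior zeros, counting multiplicity. All its interior zeros therefore have even order, and $v\ge0$. Together with $p(0)>s(0)$, this gives $p\ge s$ everywhere.

Since $s$ is odd, $p(t)+p(-t)$ vanishes at the zeros of $q$ to at least the same orders. It equals 1 at $t=0$, so it equals $q$. Define $h=(p-s)/\cos^2(nt)$, extended by continuity at the zeros of the cosine. Then $h\ge0$ and $h(t)+h(-t)=\Phi(t)$. Hence $\int h=\frac12\int\Phi=\pi/L$. ∎

### 3.6. Proof of Proposition 5

Let $p_e,h_e$ be given by Lemma 7 with $n=n_e$. By (10),
$$
\int s\,d\mu_{e,\theta,E}\le\int p_e\,d\mu_{e,\theta,E}=\int p_e\,d\mu_{e,0,E}.
$$
So (11) gives, for all but finitely many $E$,
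$$
\max_{\theta\in\Theta}\mathcal N_\theta(E)-\mathcal N_0(E)\le\sum_{e\in\mathcal A}n_e\int h_e(t)\cos^2(n_et)\,d\mu_{e,0,E}(t).
$$
Integrate over $E$, using (3) on the left and Lemma 6 on the right:
$$
\sum_j\big(\lambda_j^+-\lambda_j(0)\big)\le\sum_{e\in\mathcal A}\frac{\pi a_en_e}{N-2n_e}.
$$
Each edge has two orientations, and $\sum_j\lambda_j(0)=\operatorname{Tr}Q$ because there are no loops. This proves Proposition 5, and with it Theorem 1. ∎

## 4. Proof of Theorem 2

For an essential cycle $C$, let $H_C$ be the scalar operator with $Q=0$, with $A_e=1$ on $C$, and with $A_e=0$ elsewhere. Apart from zeros, the eigenvalues of $H_C(\theta)$ are
$$
2\cos\frac{\tau(C)\cdot\theta+2\pi k}{|C|},\qquad k=1,\dots,|C|.
$$
Since $\tau(C)\ne0$, we have $\sigma(H_C)=[-2,2]$.

(i) The upper bound follows from Theorem 1. By linear programming duality there are numbers $y_C\ge0$, indexed by the essential cycles, with
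$$
\sum_{C\ni e}y_C\le c_e\quad\text{for all }e,\qquad\sum_Cy_C=\mathcal I^*(c).
$$
Take $H=\bigoplus_C(y_CH_C+q_C)$, with constants $q_C$ chosen so that the summands have disjoint spectra. Its weights are $a_e=\sum_{C\ni e}y_C\le c_e$, and $|\sigma(H)|=4\sum_Cy_C=4\mathcal I^*(c)$.

(ii) Testing the estimate on a single edge gives $b_e\ge0$. Testing it on $H_C$ gives $\sum_{e\in C}b_e\ge4$. ∎

## 5. Proof of Theorem 3

Discard edges of weight zero and then isolated vertices. By (3), this does not change $\mathfrak S$. Put
$$
R=\Big\lfloor\frac{g-1}2\Big\rfloor,\qquad\eta=\frac4R,\qquad r_x=\Big(\sum_{y\sim x}a_{xy}^2\Big)^{1/2},\qquad w_x=r_x+\sum_{y\sim x}\frac{a_{xy}^2}{r_y}.
$$
Regard $w$ as a diagonal matrix. Exchanging the order of summation, and using $w_y\ge r_y$, we get
$$
\operatorname{Tr}w=2\sum_xr_x,\qquad\sum_{y\sim x}\frac{a_{xy}^2}{w_xw_y}\le1. \tag{12}
$$
For real $E$ and $t>0$ define
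$$
M_\theta=w^{-1/2}(H(\theta)-E)w^{-1/2},\qquad Y_\theta=(M_\theta-it)^{-1},\qquad f_\theta(t)=\operatorname{Tr}Y_\theta .
$$
As a function of $E$, $f_0(t)=\operatorname{Tr}\,w(H(0)-E-itw)^{-1}$ is rational. Its poles lie in the open lower half-plane, and it equals $-\operatorname{Tr}w/E+O(E^{-2})$ at infinity. By (4),
$$
\int_{\mathbb R}\operatorname{Im}f_0(t)\,dE=\pi\operatorname{Tr}w\qquad\text{for every }t>0. \tag{13}
$$

**Step 1: comparing resolvents.** Fix $x\in V$ and let $\rho(y)=\min\{\operatorname{dist}(x,y)/R,\,1\}$. Since $2R<g$, the edges with an endpoint at distance less than $R$ from $x$ form a tree rooted at $x$.

Conjugate $M_\theta$ by a diagonal unitary so that it agrees with $M_0$ on this tree. This changes neither $Y_\theta(x,x)$ nor $\|Y_\theta\delta_x\|$. The diagonals of $M_\theta$ and $M_0$ already agree. Hence
$$
Z:=[\rho,M_0]=[\rho,M_\theta]=(B-B^*)/R,
$$
where $B\delta_y=\sum_vM_0(v,y)\delta_v$, summed over the children $v$ of $y$ in the tree. The vectors $B\delta_y$ have disjoint supports, and their norms are at most 1 by (12). So $\|Z\|\le2/R$.

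Let $\chi=1-\rho^2$. Then $\chi(x)=1$ and $M_\theta\chi=M_0\chi$, and therefore
$$
Y_\theta\chi-\chi Y_0=Y_\theta[\chi,M_0]Y_0=-Y_\theta(\rho Z+Z\rho)Y_0. \tag{14}
$$
Let $Y$ be either $Y_0$ or $Y_\theta^*$. Since $\rho(x)=0$, we have $\rho Y\delta_x=-YZY\delta_x$. Thus $\|\rho Y\delta_x\|\le t^{-1}\|Z\|\,\|Y\delta_x\|$. We also have
$$
t\|Y_\theta^*\delta_x\|^2=t\|Y_\theta\delta_x\|^2=\operatorname{Im}Y_\theta(x,x).
$$
Taking the $(x,x)$ entry of (14) now gives
$$
|Y_\theta(x,x)-Y_0(x,x)|\le\frac{8}{R^2t^2}\sqrt{\operatorname{Im}Y_\theta(x,x)\,\operatorname{Im}Y_0(x,x)} .
$$
Sum over $x$ and use the Cauchy–Schwarz inequality:
$$
|f_\theta(t)-f_0(t)|\le\frac{\eta^2}{2t^2}\sqrt{\operatorname{Im}f_\theta(t)\,\operatorname{Im}f_0(t)}.
$$
For $t\ge\eta$, the ratio $\xi=\operatorname{Im}f_\theta/\operatorname{Im}f_0$ therefore satisfies $\xi\le1+\frac12\sqrt\xi$, so $\sqrt\xi\le\frac43$. It follows that
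$$
|f_\theta(t)-f_0(t)|\le\frac{2\eta^2}{3t^2}\operatorname{Im}f_0(t)\qquad(t\ge\eta). \tag{15}
$$

**Step 2: counting eigenvalues.** For real $\lambda\ne0$,
$$
\left|\operatorname{sgn}\lambda-\frac2\pi\Big(\frac{\eta\lambda}{\lambda^2+\eta^2}+\int_\eta^\infty\frac{\lambda\,dt}{\lambda^2+t^2}\Big)\right|\le\frac{\eta^2}{\lambda^2+\eta^2}. \tag{16}
$$
Indeed, with $\alpha=\arctan(\eta/|\lambda|)$, this says that $\frac\pi2\sin^2\alpha-\alpha+\sin\alpha\cos\alpha\ge0$. That function vanishes at $0$ and $\pi/2$, and its derivative $\sin\alpha\,(\pi\cos\alpha-2\sin\alpha)$ is first positive and then negative.

Suppose $E\notin\sigma(H(\theta))$. By Sylvester's law of inertia, $\operatorname{Tr}\operatorname{sgn}M_\theta=2\mathcal N_\theta(E)-|V|$. Sum (16) over the eigenvalues of $M_\theta$, and use (15) to replace $f_\theta$ by $f_0$. We find that $2\mathcal N_\theta(E)-|V|$ differs from the $\theta$-independent number
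$$
\frac2\pi\Big(\eta\operatorname{Re}f_0(\eta)+\int_\eta^\infty\operatorname{Re}f_0(t)\,dt\Big)
$$
by at most
$$
\Psi(E)=\Big(\frac53+\frac4{3\pi}\Big)\eta\operatorname{Im}f_0(\eta)+\frac4{3\pi}\int_\eta^\infty\frac{\eta^2}{t^2}\operatorname{Im}f_0(t)\,dt.
$$
Hence $\max_\Theta\mathcal N_\theta-\min_\Theta\mathcal N_\theta\le\Psi$ almost everywhere. By (3), (13) and (12),
$$
\mathfrak S(H)\le\int_{\mathbb R}\Psi\,dE=\frac{5\pi+8}3\,\eta\operatorname{Tr}w\le8\eta\operatorname{Tr}w=\frac{64}R\sum_xr_x.\qquad∎
$$

## 6. Proof of Theorem 4

### Part (i)

**Construction.** By the theorem of Erdős and Sachs [12], for every $g$ there is a connected simple 4-regular graph $G$ of girth at least $g$ with $\nu=O(3^g)$ vertices. It has $2\nu$ edges.

Give index $0$ to the edges of a spanning tree, and orient the other $\nu+1$ edges. Give two of them the indices $(1,0)$ and $(0,1)$, which makes the periodic graph connected. Give each of the remaining $\nu-1$ edges the index $(0,0)$ or $(1,0)$.

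These $2^{\nu-1}$ choices give distinct classes of $\tau_1\bmod2$ in $H^1(G;\mathbb Z/2)$, where $\tau_1$ is the first coordinate of $\tau$. If $\mathcal I\le\nu/5$, the class has a representative supported on at most $\nu/5$ edges. By the entropy bound for binomial sums, the number of such classes is at most
$$
\sum_{j\le\nu/5}\binom{2\nu}{j}\le2^{0.94\nu}.
$$
So for large $\nu$ some choice has $\mathcal I>\nu/5$. Fix such a choice.

**Upper bound.** The function $\ell\equiv1/g$ is admissible, so $\mathcal I^*=O(\nu/\log\nu)$. By Theorem 1, it remains to show that $\sup_Q|\sigma(A+Q)|\ge c\,\nu/\log\nu$ for an absolute constant $c>0$.

**Lower bound.** We first find many disjoint essential cycles by the standard ball-growing argument. Let $k=\lceil\log\nu/\log1.01\rceil$. Take a maximal family $C_1,\dots,C_p$ of vertex-disjoint chordless essential cycles of length at most $2k+1$, and remove their vertices. No essential cycle of length at most $2k+1$ remains. Indeed, a shortest one would be chordless, because a chord splits an essential cycle into two shorter cycles, one of which is essential.

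In the remaining graph, consider the balls $B_j$ around some vertex. Choose the least $j$ with $|B_{j+1}|\le1.01|B_j|$. Then $j\le k$. The graph induced on $B_j$ has no essential cycle, since the fundamental cycles of a breadth-first spanning tree have length at most $2k+1$. Mark the vertices of $B_{j+1}\setminus B_j$, remove $B_{j+1}$, and repeat until nothing is left.

At most $\nu/100$ vertices are marked. Every essential cycle of $G$ contains a marked vertex or meets some $C_i$. Thus
$$
\nu/5\le\mathcal I\le4\big(p(2k+1)+\nu/100\big),\qquad\text{so}\qquad p\ge\frac{\nu}{25(2k+1)}.
$$

Now let $Q=jT$ on $C_j$ for $j=1,\dots,p$, and $Q=0$ elsewhere. Let $T\to\infty$. By first-order perturbation theory, as in [7], the eigenvalues of $A(\theta)+Q$ near $jT$ equal $jT$ plus the eigenvalues of the compression of $A(\theta)$ to $C_j$. The error is $O(1/T)$, uniformly in $\theta$. Since $C_j$ is chordless and essential, the bands of this compression fill $[-2,2]$. Hence $\liminf_{T\to\infty}|\sigma(A+Q)|\ge4p$, which proves (i).

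### Part (ii)

Start from the graphs of part (i). To each vertex attach, periodically, its own arbitrary finite connected graph, joined to that vertex by $m=\lceil\nu/\sqrt{\log\nu}\rceil$ edges. All new edges have index zero.

The essential cycles are unchanged. For the operator $\Delta$, every old edge now has weight $1/(m+4)$. Therefore
$$
\mathcal I(a)\ge\frac{\nu}{5(m+4)}\to\infty,\qquad \mathcal I^*(a)=O\Big(\frac{\nu}{m\log\nu}\Big)\to0 .
$$

### Part (iii)

In a maximal abelian cover every cycle of the quotient is essential. So $\mathcal I$ is the Betti number, here $\binom{\nu-1}2$. Theorem 3 gives $\mathfrak S(A+Q)\le64\nu\sqrt{\nu-1}$ for every $Q$.

Up to diagonal unitary conjugation, the matrices $A(\theta)$ realize all choices of phases on the edges. We always have $\operatorname{Tr}A(\theta)^2=\nu(\nu-1)$. For independent uniform phases, the mean of $\operatorname{Tr}A(\theta)^4$ is $\nu(\nu-1)(2\nu-3)$. By Hölder's inequality, some $\theta$ satisfies
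$$
\operatorname{Tr}|A(\theta)|\ge\frac{(\operatorname{Tr}A(\theta)^2)^{3/2}}{(\operatorname{Tr}A(\theta)^4)^{1/2}}\ge\nu\sqrt{(\nu-1)/2}.
$$
On the other hand, $\operatorname{Tr}|A(0)|=2(\nu-1)$. Hence
$$
\mathfrak S(A)\ge\sum_j|\lambda_j(\theta)-\lambda_j(0)|\ge\nu\sqrt{(\nu-1)/2}-2(\nu-1).\qquad∎
$$

**Remark on the constant.** I do not know the best constant $C$ in $\mathfrak S\le C\,\mathcal I^*(a)$, but it is larger than 4. For the maximal abelian cover of $K_{3,3}$ we have $\mathcal I^*\le9/4$. The Floquet eigenvalues of $A$ are plus and minus the singular values of an arbitrary $3\times3$ matrix with unimodular entries. The all-ones matrix $J$, the Fourier matrix and $J-2I$ have singular values $(3,0,0)$, $(\sqrt3,\sqrt3,\sqrt3)$ and $(2,2,1)$. So $\mathfrak S(A)\ge10$, and therefore $40/9\le C\le4(\pi+2)$.
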